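\documentclass[12pt,leqno]{article}
\usepackage{latexsym,amsmath,amssymb,amsthm}
\title{Universal Polytopes with Hemi-icosahedral\\
or Hemi-600-cell Vertex Figures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\numberwithin{equation}{section}
\swapnumbers
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\CK}{\mathcal K}
\newcommand{\CL}{\mathcal L}
\newcommand{\CP}{\mathcal P}
\newcommand{\scl}[1]{\langle #1\rangle}
\begin{document}
\maketitle

\begin{abstract}
Hartley and Leemans showed that the universal polytope with dodecahedral
facets and hemi-icosahedral vertex figures is finite, with group
$J_1\times L_2(19)$. This article extends their result to other facets and to
the next rank, using two criteria valid in every rank. If the dodecahedron is
replaced by any regular map of type $\{p,3\}$, $p\geq6$, whose dual has no
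essential cycle shorter than $6$, the universal polytope exists and is
infinite. The rank $5$ analogue $\{\{5,3,3\},\{3,3,5\}_{15}\}$ also exists,
which settles the case left open in Hartley's classification of universal
locally projective polytopes. Its group is hyperbolic and linear, and it has
infinitely many finite regular quotients with the same facets and vertex
figures.
\end{abstract}

\section{Introduction}
\label{intro}

The results below can be read as statements about polytopes or about groups.
For polytopes, they give conditions under which prescribed facets and vertex
figures fit together, and force the universal result to be infinite. For
groups, they show that certain quotients of string Coxeter groups neither
collapse nor become finite.

The starting point is the theorem of Hartley and Leemans \cite{hl} that the
universal polytope $\{\{5,3\},\{3,5\}_5\}$ exists and has the finite group
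$J_1\times L_2(19)$. Of its 145 quotients, 69 keep its facets and vertex
figures. This polytope is {\it locally projective}: its facets and vertex
figures are spherical or projective, and not all spherical. Hartley went on to
classify the universal polytopes of this kind, first in rank $4$ \cite{har4}
and then in general \cite{harexp}. Up to duality one case remained, namely
$\{\{5,3,3\},\{3,3,5\}_{15}\}$, with 120-cells for facets and hemi-600-cells
for vertex figures. It is the exact rank $5$ analogue of the polytope of
\cite{hl}. Hartley showed that it cannot be finite, but left its existence
open, and no later solution appears to have been published. Existence is not a
formality: there is no polytope with icosahedral facets and hemidodecahedral
vertex figures (see \cite{har4}).

For abstract polytopes and string C-groups we follow \cite{ms}. The universal
polytope with facets $\CK$ and vertex figures $\CL$ is written $\{\CK,\CL\}$,
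and the dual of $\CK$ is $\CK^*$. A polytope is called {\it simplicial} here if
its proper faces are determined by their vertex sets and form a simplicial
complex. As in \cite{js}, a simplicial complex is {\it $k$-large} ($k\geq4$) if
every set of pairwise adjacent vertices is a simplex, and every cycle of length
$m$ with $4\leq m<k$ has a chord. The $4$-large complexes are thus the flag
complexes.

Let $\CK$ and $\CL$ be regular polytopes of rank $d\geq3$, with $\CK^*$ and
$\CL$ simplicial. We prove two criteria.
\begin{itemize}
\item If $\CK^*$ is $6$-large, then $\{\CK,\CL\}$ exists. It is infinite if
some three vertices of $\CL$ lie in no common facet (Theorem~\ref{six}).
\item If $\CK^*$ and $\CL$ are both $4$-large, then $\{\CK,\CL\}$ exists and is
infinite (Theorem~\ref{four}).
\end{itemize}
The polytope of \cite{hl} lies just outside both. The icosahedron is $5$-large
and the hemi-icosahedron is simplicial, so $6$ cannot be lowered to $5$ in the
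first criterion, and the largeness of $\CL$ cannot be dropped from the second.

Call a regular polyhedron $\CK$ {\it wide} if every closed edge path of length
at most $5$ in $\CK^*$ is null-homotopic on the underlying surface. The first
criterion decides the existence and finiteness of $\{\CK,\{3,5\}_5\}$ for every
wide $\CK$ of type $\{p,3\}$ with $p\geq6$ (Theorem~\ref{rank4}). The second
solves Hartley's problem (Theorem~\ref{rank5}), and leads to infinitely many
finite quotients in place of 69 (Theorem~\ref{quos}). The known cases $p\leq5$
in rank $4$ are quoted and not reproved. Facets with $p\geq6$ that are not wide
are not treated.

The general amalgamation problem is surveyed in Section~4 of \cite{sw}. Some
special cases of the criteria are known. Cubical facets, and dually
cross-polytopes as vertex figures, are handled by twisting in Section~8E of
\cite{ms}, and Chapter~11 there treats many polytopes with toroidal facets. When
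$\CL$ is a simplex, the first criterion belongs to the theory of Januszkiewicz
and \'Swi\k{a}tkowski \cite{js}. When $\CK$ is a plane tessellation, it concerns
polygonal complexes of the kind built in \cite{bb}. Kropholler and Vigolo
\cite{kv} construct cube complexes with the links that occur in
Section~\ref{cubes}, starting from two properly coloured flag complexes. The
600-cell has no proper $4$-colouring, so their construction does not give our
rank $5$ polytope.

Section~\ref{large} supplies examples of large complexes and a lemma about
them. The two criteria are proved in Sections~\ref{trees} and~\ref{cubes}, by
small cancellation and by nonpositive curvature respectively.
Section~\ref{allquos} deals with quotients.

Throughout, groups act on the left, $A=\scl{s_0,\dots,s_{d-1}}=\Aut(\CK)$ and
$B=\scl{s_1,\dots,s_d}=\Aut(\CL)$. These groups share the subgroup
$C=\scl{s_1,\dots,s_{d-1}}\cong S_d$. Let $W$ be the quotient of $A*_CB$ by the
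relation $s_0s_d=s_ds_0$. By Propositions 2E16 and 4A8 of \cite{ms}, the
polytope $\CP=\{\CK,\CL\}$ exists, and has group $W$, provided that
\begin{equation}
\label{crit}
\mbox{$A$ and $B$ embed in $W$, and $A\cap B=C$ in $W$.}
\end{equation}

Let $A_{<j}=\scl{s_0,\dots,s_{j-1}}\leq A$,
$B_{>j}=\scl{s_{j+1},\dots,s_d}\leq B$ and
$C_{<j}=\scl{s_1,\dots,s_{j-1}}\leq C$.

\section{Two Kinds of Large Polytope.}
\label{large}

\begin{theorem}
\label{examples}
{\rm(a)} If $\CK$ is wide, of type $\{p,3\}$ with $6\leq p<\infty$, then $\CK^*$
is $6$-large.
{\rm(b)} The 600-cell and the hemi-600-cell are $5$-large.
\end{theorem}

\begin{proof}
Suppose a $k$-large complex covers a cell complex $Y$, and every closed edge
path in $Y$ of length less than $k$ lifts to a closed path. Then $Y$ has no
loops or multiple edges. A set of pairwise adjacent vertices lifts to such a
set, uniquely once one vertex is lifted, and so spans exactly one simplex. Short
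cycles lift to cycles, whose chords project to chords. Hence $Y$ is $k$-large.

For (a) it now suffices to consider the tessellation $\{3,p\}$. A cycle of
length at most $5$ that has no chord, and does not bound a triangle, bounds a
disc in which boundary vertices have degree at least $3$ and interior vertices
have degree $p$. This contradicts Euler's formula
\[ \sum_{\rm boundary}(4-\deg x)+\sum_{\rm interior}(6-\deg x)=6. \]
Four pairwise adjacent vertices would then span a $2$-sphere in the plane, so
there are none.

For (b), place the vertices of the 600-cell on the unit sphere. Adjacent
vertices subtend the angle $\pi/5$, and other pairs at least $\pi/3$. Two
neighbours of a vertex are adjacent only if they are adjacent in its icosahedral
link, so the 600-cell is $4$-large. A cycle $x,a,y,b$ without a chord would give
\[ 4\cos(\pi/5)=(x+y)\cdot(a+b)\leq|x+y|\,|a+b|\leq3, \]
which is false. Finally, an edge path between antipodal vertices has length at
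least $5$, so the first paragraph applies to the hemi-600-cell.
\end{proof}

The torus maps $\{6,3\}_{(s,0)}$ with $s\geq6$ and $\{6,3\}_{(s,s)}$ with
$s\geq3$ are wide. Since $[p,3]$ is residually finite, there are infinitely many
finite wide polyhedra for each $p\geq6$.

The first step of the next proof is a case of Haglund's observation that
largeness passes to the face complex (see \cite{js2}).

\begin{lemma}
\label{short}
Let $\CK^*$ be $6$-large and $1\leq m\leq5$. Let $f_1,\dots,f_m$ be proper faces
of $\CK$, and $v_0,v_1,\dots,v_m=v_0$ vertices, with $v_{i-1}$ and $v_i$ in
$f_i$. Then there are edge paths $w_i$ in $f_i$ from $v_{i-1}$ to $v_i$ such
that $w_1\cdots w_m$ is null-homotopic in the edge graph of $\CK$.
\end{lemma}

\begin{proof}
Let $\phi_i$ be the simplex of $\CK^*$ dual to $f_i$. Write $\phi\sim\psi$ if
each vertex of $\phi$ is equal or adjacent to each vertex of $\psi$. Faces of
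$\CK$ have a common vertex exactly when their dual simplices are pairwise
related. In that case the common vertices are those of a common face, whose edge
graph is connected. In particular $\phi_i\sim\phi_{i+1}$ for all $i$ modulo $m$.

We claim that if $m\geq3$, this forces $\phi_{i-1}\sim\phi_{i+1}$ for some $i$.
For $m=3$ this is clear. If it failed for $m=4$, an unrelated pair of vertices
from $\phi_1,\phi_3$ and another from $\phi_2,\phi_4$ would form a $4$-cycle
without a chord. Suppose it fails for $m=5$. Choose vertices $x,x'$ of $\phi_1$
with $x\not\sim\phi_3$ and $x'\not\sim\phi_4$. If $x\sim\phi_4$ and
$x'\sim\phi_3$, then $x,x',\phi_3,\phi_4$ contradict the case $m=4$. So one of
$x,x'$ is related to neither $\phi_3$ nor $\phi_4$, and may replace $\phi_1$.
Doing this for each index in turn gives a $5$-cycle without a chord. The claim
follows.

Now use induction on $m$. For $m=1$ take the trivial path. For $m=2$ take $w_1$
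in $f_1\cap f_2$ and $w_2=w_1^{-1}$. For $m\geq3$ we may assume that
$f_1,f_2,f_3$ share a vertex $u$. Choose a path $\alpha$ in $f_1\cap f_2$ from
$v_1$ to $u$, and a path $\beta$ in $f_2\cap f_3$ from $u$ to $v_2$. Induction,
applied to $f_1,f_3,\dots,f_m$ and $v_0,u,v_3,\dots,v_m$, gives paths
$w_1',w_3',w_4,\dots,w_m$. Put $w_1=w_1'\alpha^{-1}$, $w_2=\alpha\beta$ and
$w_3=\beta^{-1}w_3'$.
\end{proof}

\section{The Group $W$ in the $6$-Large Case.}
\label{trees}

In this section $\CK^*$ is $6$-large. We first write $W$ as a quotient of a
group acting on a tree. Let $E=B_{>1}$ and
\[ \Lambda=B*_E(\scl{s_0}\times E). \]
The Bass--Serre tree of $\Lambda$ is the subdivision of a tree $T$ with vertex
set $\Lambda/B$. Let $o$ be the base vertex and $e_1=\{o,s_0o\}$. The edges at
$o$ correspond to $B/E$, that is, to the vertices of $\CL$. By translation, the
edges at any vertex of $T$ are the vertices of a copy of $\CL$. Put
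$e_{i+1}=s_ie_i$ for $1\leq i<d$. Then $\{e_1,\dots,e_d\}$ is the base facet of
$\CL$, its stabiliser $C$ acts on it as $S_d$, and $B_{>j}$ is transitive on the
facets containing $e_1,\dots,e_j$.

For $1\leq j\leq d$ let $\Lambda_j=\scl{s_0,\dots,s_{j-1}}\leq\Lambda$. It is
generated by $C_{<j}$ and $\scl{s_0}\times\scl{s_2,\dots,s_{j-1}}$, which meet
$E$ in the same subgroup. By the normal form theorem, $\Lambda_j$ is their
amalgamated product and $\Lambda_j\cap B=C_{<j}$. So $T_j=\Lambda_je_1$ is a
subtree, $\Lambda_j$ is transitive on its vertices, and its edges at $o$ are
$e_1,\dots,e_j$.

Let $N$ be the kernel of $\Lambda_d\to A$. Both factors of $\Lambda_d$ embed in
$A$, so $N$ acts on $T_d$ freely and without inversions. The quotient is the edge
graph of $\CK$, and $T_j$ covers the edge graph of the base $j$-face.

Call the translates $F=gT_d$ {\it facet trees}. The stabiliser of $T_d$ is
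$\Lambda_d$, so $N_F=gNg^{-1}$ is well defined. The facet trees through $o$ are
the $bT_d$ with $b\in B$, and they correspond bijectively to the facets of
$\CL$. If $R$ is the subgroup generated by all the $N_F$, then comparing
presentations gives $W=\Lambda/R$.

\begin{lemma}
\label{piece}
Let $F\neq F'$ be facet trees with a common edge. Then $F\cap F'$ covers the
edge graph of a proper face of $\CK$ under the map $F\to F/N_F$. If $u\in N_F$
maps some vertex of $F\cap F'$ into $F\cap F'$, then $u\in N_{F'}$.
\end{lemma}

\begin{proof}
We may assume that $F=T_d$ and that the common edges at $o$ are
$e_1,\dots,e_j$, where $1\leq j<d$. Then $F'=bF$ for some $b\in B_{>j}$. Since
$b$ centralises $\Lambda_j$, that group preserves both $F$ and $F'$. So at each
vertex of $T_j$ the common edges are just those of $T_j$. As $F\cap F'$ is
connected, it equals $T_j$.

Suppose $ua_1o=a_2o$ with $a_1,a_2\in\Lambda_j$. Then $a_2^{-1}ua_1$ lies in
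$\Lambda_d\cap B=C$, and its image in $A$ lies in $A_{<j}\cap C=C_{<j}$. Hence
$u\in\Lambda_j$, and $u=bub^{-1}\in N_{F'}$.
\end{proof}

The next lemma is the main step. It uses tracks in the sense of Dunwoody
\cite{dun}, and the Euler count of small cancellation theory (Chapter~V of
\cite{ls}). The usual small cancellation hypotheses fail here, because two facet
trees may share whole relators. Instead, a relator with few neighbours will be
divided up and absorbed by them.

\begin{lemma}
\label{key}
Let $r\in R$, let $v$ be a vertex of $T$, and let $\gamma$ be the geodesic from
$v$ to $rv$.
\begin{itemize}
\item[\rm(a)] If $\gamma$ lies in a facet tree $F_*$, then $r\in N_{F_*}$.
\item[\rm(b)] If no three consecutive edges of $\gamma$ lie in a facet tree,
then $r=1$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $N_*=N_{F_*}$ in case (a) and $N_*=\{1\}$ in case (b). Let $|r|$ be the
least number of factors in an expression of $r$ as a product of elements of
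$\bigcup_FN_F$. For $u\in N_*$, the element $ur$ satisfies the same hypothesis
as $r$. By induction it therefore suffices to show that if $k=|r|\geq1$, then
$|ur|<k$ for some $u\in N_*$.

\smallskip
{\it Step 1: a system of arcs.}
Write $r=n_1\cdots n_k$ with $1\neq n_i\in N_{F_i}$. Each $n_i$ translates along
an axis in $F_i$. Let $S$ be a disc with $k$ holes and a base point $*$ on its
outer boundary. Let $\rho:\pi_1(S,*)\to R$ send the standard loops round the
holes to $n_1,\dots,n_k$, and so the outer boundary to $r$.

The boundary of the universal cover $\tilde S$ consists of {\it sides}: the
lines over the holes, and the segments into which the lifts of $*$ cut the other
boundary lines. Map the line stabilised by the $i$th standard loop equivariantly
and homeomorphically onto the axis of $n_i$, and label it with $F_i$ and the
group $N_{F_i}$. Map the side starting at the base lift of $*$ monotonically onto
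$\gamma$. Label it with $N_*$, and in case (a) also with $F_*$. Extend the map
and the labels $\rho$-equivariantly to all sides.

Now triangulate $S$ and extend to an equivariant map $\tilde S\to T$, sending
vertices to vertices, edges to geodesics and triangles to tripods. The preimage
of the midpoints of the edges of $T$ projects to finitely many disjoint arcs and
circles in $S$. Discard the circles. The two ends of any lifted arc have the same
image in $T$.

The arcs cut $S$ into regions. Call the one containing $*$ {\it marked}. No side
crosses an edge of $T$ twice, so no unmarked region is a disc bounded by one arc
and one boundary interval. If an unmarked region is a disc bounded by two arcs
and two boundary intervals, call the arcs parallel. A maximal chain of parallel
arcs, possibly a single arc, is a {\it band}. A chain cannot close up, for it
would then fill $S$ while missing $*$. The two ends of a lifted band cross the
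same consecutive edges of $T$.

\smallskip
{\it Step 2: a hole with few bands.}
We find a hole $x$, not joined to itself by a band, such that
\begin{equation}
\label{few}
\#\{\mbox{bands at $x$}\}+\#\{\mbox{bands from $x$ to the outer boundary}\}
\leq5.
\end{equation}
Shrink each boundary circle of $S$ to a vertex, the outer one being $\infty$,
and each band to an edge. This gives a graph on the sphere. Add edges between
different components until it is connected, and call the result $\Pi$. Every
unmarked face of $\Pi$ has length at least $3$. Indeed, an added edge lies on a
shorter face only if it is the whole graph, and then that face is marked.

If $\Pi$ has no loop, put $\Pi'=\Pi$ and $y=\infty$. Otherwise define the inside
of a loop to be the complementary disc not containing the marked face, and take
an innermost loop. Let $y$ be its vertex, and let $\Pi'$ consist of the loop and
everything inside it. In both cases $\Pi'$ is connected and all its faces but one
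have length at least $3$. Euler's formula gives
\[ \sum_{x\in\Pi'}(6-\deg x)=12+\sum_{{\rm faces}\ f}(2|f|-6)\geq8. \]
If $j(x)$ is the number of edges from $x$ to $y$, then
$\sum_{x\neq y}j(x)\leq\deg y$, so
\[ \sum_{x\neq y}(6-\deg x-j(x))\geq2. \]
Hence $\deg x+j(x)\leq5$ for some $x\neq y$ in $\Pi'$. This vertex is a hole and
carries no loop, and it is adjacent to $\infty$ only if $y=\infty$. This proves
(\ref{few}).

\smallskip
{\it Step 3: dividing the relator.}
Choose a side over $x$. Let $F$ be its facet tree, and $n\in N_F$ the image of a
generator of its stabiliser. The bands cut one period of the axis of $n$ into
segments $\sigma_i=[v_{i-1},v_i]$, $1\leq i\leq m$, with $v_m=nv_0$. In case
(b), a segment whose band leads to the outer boundary lies in both $F$ and a
translate of $\gamma$, so has at most two edges. Cut such segments, and their
bands, into single edges and arcs. By (\ref{few}) we still have $1\leq m\leq5$.

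Let $N_i$ be the group labelling the side at the far end of the $i$th lifted
band, and $F_i'$ its facet tree, if it has one. We claim that
\begin{equation}
\label{factor}
n=u_m\cdots u_1\quad\mbox{for some }u_i\in N_i.
\end{equation}
If some $F_i'=F$, take $u_i=n$ and the other factors trivial. Otherwise let
$Y_i=F\cap F_i'$, or $Y_i=\sigma_i$ for the single edges just introduced. Then
$Y_i$ contains $\sigma_i$, and by Lemma~\ref{piece} it covers the edge graph of a
proper face $f_i$ of $\CK$. Apply Lemma~\ref{short} to these faces and the images
of the $v_i$.

The lift of $w_i$ starting at $v_{i-1}$ stays in $Y_i$, and ends at
$u_i^{-1}v_i$ for a unique $u_i\in N_F$. If $Y_i$ is a single edge then $u_i=1$,
and otherwise $u_i\in N_i$ by Lemma~\ref{piece}. The lift of $w_1\cdots w_m$
starting at $v_0$ ends at $u_1^{-1}\cdots u_m^{-1}nv_0$. This lift is closed and
$N_F$ acts freely, so (\ref{factor}) follows.

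\smallskip
{\it Step 4: absorbing the factors.}
Fill the hole $x$ with a disc. Divide the disc into $m$ sectors, one along each
boundary interval corresponding to a segment $\sigma_i$, and make a new hole in
each sector. Let $g_i$ be the loop round the $i$th sector, joined to the start of
the first interval along the first $i-1$ intervals. The $g_i$ freely generate the
fundamental group of the new piece, and its outer boundary is $g_m\cdots g_1$. By
(\ref{factor}), $\rho$ extends to the enlarged surface with $\rho(g_i)=u_i$.

Prolong one arc of the $i$th band to the $i$th new hole. These $m$ arcs are
disjoint. Since no band joins $x$ to itself, each leads to one of the other $k-1$
old holes or to the outer boundary. Read along such an arc, the loop round the
new hole maps into the group labelling the side at the far end.

For each old hole, take a regular neighbourhood of its boundary together with the
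arcs and new holes attached to it. The fundamental group of this neighbourhood
maps into a single group $N_{F'}$. Deleting the neighbourhood therefore merges
these holes into one, whose boundary loop again maps into $N_{F'}$. Similarly,
divert the outer boundary round the new holes attached to it. This replaces $r$
by $ur$ for some $u\in N_*$. What remains is a disc with $k-1$ holes, so
$|ur|\leq k-1$.
\end{proof}

\begin{theorem}
\label{six}
If $\CK^*$ is $6$-large and $\CL$ is simplicial, then $\{\CK,\CL\}$ exists. If
also some three vertices of $\CL$ lie in no common facet, it is infinite.
\end{theorem}

\begin{proof}
If $a\in\Lambda_d$, $b\in B$ and $ab\in R$, then $o$ and $abo=ao$ lie in $T_d$.
Lemma~\ref{key}(a) gives $ab\in N$, and so $b\in\Lambda_d\cap B=C$. Taking $b=1$
shows that $A=\Lambda_d/N$ embeds in $W$. Taking $a=1$ shows that $B$ embeds,
since $N\cap B=\{1\}$. The general case shows that $A\cap B=C$. Thus (\ref{crit})
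holds.

Under the further hypothesis, some edge and some vertex of $\CL$ lie in no common
facet. By regularity there is such a vertex for every edge of $\CL$. We build a
ray in $T$ with no three consecutive edges in a facet tree. Let $e',e$ be the
last two edges chosen. If no facet tree contains both, continue along any new
edge. Otherwise $(e',e)$ is a translate of $(e_2,e_1)$. The facet trees
containing $e_2$ and $e_1$ are the $bT_d$ with $b\in B_{>2}$, and all of them
contain the line $T_2$. Hence the facet trees containing $e'$ and $e$ share a
further edge $e^+$ at the far end of $e$. Continue along an edge $e''$ such that
$e,e^+,e''$ lie in no common facet of the copy of $\CL$ at that vertex.

By Lemma~\ref{key}(b), the vertices of this ray lie in different orbits of $R$.
These orbits are the vertices of $\CP$, so $\CP$ is infinite.
\end{proof}

The theorem of Hartley and Leemans now becomes the largest finite case of the
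following classification.

\begin{theorem}
\label{rank4}
Let $\CK$ be a finite regular polyhedron of type $\{p,3\}$, $p\geq3$, and if
$p\geq6$ suppose it is wide. Then $\{\CK,\{3,5\}_5\}$ exists if and only if $\CK$
is neither the tetrahedron nor the hemicube. It is finite if and only if $\CK$ is
the cube, the hemidodecahedron or the dodecahedron.
\end{theorem}

\begin{proof}
For $p\leq5$ the five polyhedra named are the only possibilities. The first two
give no polytope, and the other three give polytopes with groups $2^6:A_5$,
$L_2(19)$ and $J_1\times L_2(19)$ (see \cite{har4}, \cite{cox} and \cite{hl}). For
$p\geq6$ apply Theorems~\ref{examples}(a) and~\ref{six}. The hemi-icosahedron is
simplicial, and only ten of its twenty triples of vertices are triangles.
\end{proof}

\section{The Group $W$ in the $4$-Large Case.}
\label{cubes}

The 600-cell is not $6$-large, so Theorem~\ref{six} says nothing about 120-cell
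facets. For these we use the following published results.

\begin{itemize}
\item[(i)] Let $\Delta$ be a euclidean or hyperbolic simplex with walls $m_i$,
$i\in I$. Let groups $W_J$, $J\subsetneq I$, be given with compatible injections
$W_J\to W_{J'}$ for $J\subseteq J'$, and with direct limit $W$. For $x\in\Delta$
put $J(x)=\{i:x\in m_i\}$. Form $X$ from $W\times\Delta$ by identifying $(g,x)$
with $(gh,x)$ for $h\in W_{J(x)}$. At each vertex $v$ of $\Delta$, form the
{\it local link} in the same way from $W_{J(v)}$ and the link of $v$ in $\Delta$.
If all local links are CAT(1), then every $W_J$ embeds in $W$, and $X$ is CAT(0),
or CAT($-1$) if $\Delta$ is hyperbolic (Theorem II.12.28 of \cite{bh}).
\item[(ii)] A finite-dimensional $4$-large complex built from right-angled
spherical simplices is CAT(1). Links and spherical joins of CAT(1) complexes are
CAT(1) (Chapters II.3 and II.5 of \cite{bh}).
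\item[(iii)] A finite $5$-large complex stays CAT(1) if the right-angled
simplices are replaced by regular spherical simplices of edge length close enough
to $\pi/2$ (Gromov and Moussong; see \S4.2.C of \cite{gro} and Appendix I.6 of
\cite{dav}).
\end{itemize}

The natural hyperbolic metric on $\{5,3,3,5\}$ is of no use here, since it makes
the hemi-600-cell a round projective space, which is not CAT(1). We give the
facets right angles instead.

\begin{theorem}
\label{four}
If $\CK^*$ and $\CL$ are $4$-large, then $\{\CK,\CL\}$ exists and is infinite. If
they are also finite, $W$ acts properly and cocompactly on a {\rm CAT(0)} cube
complex. If in addition one of them is $5$-large, $W$ is a non-elementary
hyperbolic group.
\end{theorem}

\begin{proof}
Let $I=\{0,\dots,d\}$. For $J\subsetneq I$ choose $j\notin J$, and let $W_J$ be
the subgroup of $A_{<j}\times B_{>j}$ generated by the $s_i$ with $i\in J$. By the
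intersection property in $A$ and $B$, it is the direct product of the groups
belonging to the maximal intervals of $J$, so does not depend on $j$. The direct
limit of these groups is $W$. Let
\[ \Delta=\{x:\epsilon\geq x_1\geq\dots\geq x_d\geq0\},
\qquad 0<\epsilon<1/\sqrt d. \]
Its walls are $m_0:x_1=\epsilon$, $m_i:x_i=x_{i+1}$ for $0<i<d$, and $m_d:x_d=0$.
Let $v_j$ be the vertex opposite $m_j$. Give $\Delta$ either the euclidean metric
or the hyperbolic metric of the Klein model. In both cases nonconsecutive walls
are perpendicular, and consecutive walls meet at the angles
\[ \alpha,\ \pi/3,\ \dots,\ \pi/3,\ \pi/4. \]
Here $\alpha=\pi/4$ in the euclidean case, and
$\cos\alpha=1/\sqrt{2(1-\epsilon^2)}$ in the hyperbolic case.

The link of $v_j$ in $\Delta$ is the spherical join of a simplex with walls
$m_0,\dots,m_{j-1}$ and a simplex with walls $m_{j+1},\dots,m_d$ (one of them is
empty if $j=0$ or $d$). The first is a barycentric piece of a regular spherical
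simplex with dihedral angle $2\alpha$. The second is a barycentric piece of a
right-angled simplex. Let $\CK^*(2\alpha)$ denote $\CK^*$ built from regular
spherical simplices with dihedral angle $2\alpha$, and define $\CL(\pi/2)$
likewise. Since the group at $v_j$ is $A_{<j}\times B_{>j}$, the local link is the
join of
\begin{itemize}
\item the link in $\CK^*(2\alpha)$ of a simplex with $d-j$ vertices, and
\item the link in $\CL(\pi/2)$ of a simplex with $j$ vertices,
\end{itemize}
the link of the empty simplex being the whole complex. By (ii), all local links
are CAT(1) as soon as $\CK^*(2\alpha)$ is.

Take first the euclidean metric. Then $\CK^*(\pi/2)$ is CAT(1) by (ii). By (i),
$A$ and $B$ embed in $W$, and $X$ is CAT(0). The projection $X\to\Delta$ does not
increase lengths, so the edge $[v_0,v_d]$ is a geodesic in $X$, and it is the only
one between its ends. An element of $A\cap B$ fixes both ends, hence the midpoint,
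whose stabiliser is $C$. Thus (\ref{crit}) holds, and $W$ is a string C-group.

If $W$ were finite it would fix a point of $X$ (Corollary II.2.8 of \cite{bh}),
and so equal some $W_J$ with $J\neq I$. This contradicts the intersection
property. So $\CP$ is infinite.

The translates of $\Delta$ under $C$ form the cube $[0,\epsilon]^d$. Suppose
$x\in\Delta$ is interior to the face
$\{\epsilon\}^i\times[0,\epsilon]^{j-i}\times\{0\}^{d-j}$. Its stabiliser lies in
$A_{<i}\times\scl{s_{i+1},\dots,s_{j-1}}\times B_{>j}$. The middle factor permutes
the coordinates of this face, and the outer factors fix the face pointwise. So the
translates of the cube are glued along faces, and $X$ is a CAT(0) cube complex. The
action is cocompact, and it is proper if $A$ and $B$ are finite.

For the last statement we may assume, by duality, that $\CK^*$ is $5$-large. Take
the hyperbolic metric with $\epsilon$ small. Then $\CK^*(2\alpha)$ is CAT(1) by
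(iii), so $W$ acts properly and cocompactly on a CAT($-1$) space and is hyperbolic.
If it were elementary, then being infinite and generated by involutions it would
map onto the infinite dihedral group. But every $s_is_j$ has finite order, so all
nontrivial images of the generators would coincide, a contradiction.
\end{proof}

\begin{theorem}
\label{rank5}
The polytope $\{\CK,\{3,3,5\}_{15}\}$ exists and is infinite for every regular
$4$-polytope $\CK$ with $4$-large dual. Its group is hyperbolic if $\CK$ is finite.
In particular, the universal locally projective polytope
$\{\{5,3,3\},\{3,3,5\}_{15}\}$ exists.
\end{theorem}

\begin{proof}
Combine Theorems~\ref{examples}(b) and~\ref{four}.
\end{proof}

Thus imposing $(s_1s_2s_3s_4)^{15}=1$ on the Coxeter group $[5,3,3,5]$ does not
force $(s_0s_1s_2s_3)^{15}=1$. For the 120-cell one can avoid (iii): the choice
$\epsilon^2=\sqrt5-2$ gives $\alpha=\pi/5$, and $\CK^*(2\pi/5)$ is the round
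$3$-sphere.

Theorem~\ref{four} also applies to the facets of \cite{hl}. For every $4$-large
regular polyhedron $\CL$, the polytope $\{\{5,3\},\CL\}$ exists and is infinite.

\section{The Finite Quotients of $\CP$.}
\label{allquos}

A subgroup $M\leq W$ is {\it sparse} if every conjugate of $M$ meets the set $AB$
only in the identity. Then $\CP/M$ is a polytope with facets $\CK$ and vertex
figures $\CL$, whose flags correspond to the cosets $Mw$ (Section~2E of \cite{ms}).
It is regular if $M$ is normal, and two such quotients are isomorphic only if the
subgroups are conjugate (see \cite{har1}). Subgroups of sparse subgroups are sparse.

We also need Agol's theorem (Corollary 1.2 of \cite{agol}). A non-elementary
hyperbolic group acting properly and cocompactly on a CAT(0) cube complex is linear
and residually finite, and has a subgroup of finite index that maps onto the free
group of rank $2$.

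\begin{theorem}
\label{quos}
Let $\CK^*$ and $\CL$ be finite and $4$-large, and let one of them be $5$-large; for
example, $\CK=\{5,3,3\}$ and $\CL=\{3,3,5\}_{15}$. Then $W$ is linear, and the finite
polytopes with facets $\CK$ and vertex figures $\CL$ have the following properties.
\begin{itemize}
\item[\rm(a)] Infinitely many of them are regular.
\item[\rm(b)] For some integer $c\geq1$ and every $m\geq1$, at least $(m-1)!/c$ of
them, up to isomorphism, have exactly $cm$ flags.
\item[\rm(c)] Every finite group embeds in the automorphism group of one of them.
\end{itemize}
\end{theorem}

\begin{proof}
By Theorem~\ref{four}, Agol's theorem applies to $W$. The set $AB$ is finite, so some
normal subgroup $M_0$ of finite index meets it only in the identity, and is therefore
sparse. Since $W$ is infinite and residually finite, $M_0$ contains normal subgroups
of $W$ of arbitrarily large finite index. This proves (a).

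Intersecting $M_0$ with the subgroup given by Agol's theorem, we obtain a sparse
subgroup $M$, of finite index $c$ say, that maps onto the free group $\scl{x,y}$. Let
$x$ act on $\{1,\dots,m\}$ as a fixed $m$-cycle and $y$ as an arbitrary permutation.
The stabiliser of $1$ has index $m$ and determines that permutation. So $M$ has at
least $m!$ subgroups of index $m$. Each is sparse, and has at most $cm$ conjugates in
$W$. This proves (b).

Any finite group $\Gamma$ is a quotient of a subgroup of finite index in $\scl{x,y}$.
Hence $\Gamma\cong M_1/M_2$ for subgroups $M_2\trianglelefteq M_1\leq M$ of finite
index. The group $M_1/M_2$ acts on $\CP/M_2$, freely on its flags. This proves (c).
\end{proof}

The argument does not identify the smallest of these quotients.
Table~\ref{summary} sets the new polytopes beside the known ones.

\begin{table}[ht]
\begin{center}
\begin{tabular}{|l|l|l|l|}
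\hline
Facets & Vertex figures & Group & Reference\\
\hline
$\{3,3\}$, $\{4,3\}_3$ & $\{3,5\}_5$ & no polytope & \cite{har4}\\
$\{4,3\}$ & $\{3,5\}_5$ & $2^6:A_5$ & \cite{ms}, \cite{har4}\\
$\{5,3\}_5$ & $\{3,5\}_5$ & $L_2(19)$ & \cite{cox}\\
$\{5,3\}$ & $\{3,5\}_5$ & $J_1\times L_2(19)$ & \cite{hl}\\
wide, $p\geq6$ & $\{3,5\}_5$ & infinite & \ref{rank4}\\
$\{5,3\}$ & finite, $4$-large & infinite, hyperbolic, linear &
\ref{four}, \ref{quos}\\
$\{5,3,3\}$ & $\{3,3,5\}_{15}$ & infinite, hyperbolic, linear &
\ref{rank5}, \ref{quos}\\
\hline
\end{tabular}
\end{center}
\caption{Universal Polytopes Related to $\{\{5,3\},\{3,5\}_5\}$.}
\label{summary}
\end{table}

\end{document}
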